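\documentclass[twoside,reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\p}{\partial}
\newcommand{\n}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of H\"older stability]{A short proof of H\"older stability in the inverse spectral problem for the magnetic Schr\"odinger operator on a simple manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu, Quan, Saksala, and Yan that, on a simple manifold, the boundary spectral data determine the electric potential and the solenoidal part of the magnetic potential with H\"older stability. We apply one identity, Isozaki's representation formula, to two explicit families of approximate solutions. (1) Boundary layers show that the spectral data control the elliptic Dirichlet-to-Neumann map. (2) Geometric optics solutions show that this map controls the geodesic ray transforms of the potentials. The proof uses no wave equation, no derivatives in the spectral parameter, and no estimates for eigenfunctions. The electric potentials are bounded only in $H^1$. In dimensions $n\ge7$ we also bound their negative parts, as the original proof does implicitly, and we show that the estimate is false if this bound is dropped.
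\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

This paper gives a short proof of the main theorem of Liu, Quan, Saksala, and Yan \cite[Theorem 1.1]{LQSY}. That theorem concerns a magnetic Schr\"odinger operator on a known simple manifold. It says that the lower order coefficients depend, up to gauge, H\"older continuously on the Dirichlet eigenvalues and the Neumann traces of the eigenfunctions.

The original argument passes from the spectral data to high derivatives of the elliptic Dirichlet-to-Neumann map, then to the hyperbolic Dirichlet-to-Neumann map, and finally to the geodesic ray transform. We work only with the elliptic equation, and our only resolvent estimate is the bound $|\Im z|^{-1}$, valid for every self-adjoint operator. As in \cite{LQSY}, the stability of the ray transform is taken from \cite{SU}.

We also settle which a priori bounds are needed. For $2\le n\le6$ we prove the theorem exactly as stated in \cite{LQSY}. For $n\ge7$ that statement needs one more hypothesis, as we show by a counterexample. We prove it under a hypothesis weaker than the one used in its original proof.

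\subsection{Problem setting and main results}

Let $(M,g)$ be a simple manifold of dimension $n\ge2$. Thus $M$ is smooth and compact, $\p M$ is strictly convex, and each exponential map is a diffeomorphism from its domain onto $M$. We write $\nu$ for the outward unit normal and $\n{\cdot,\cdot}$ for the complex bilinear extension of the metric. The inner product and norm of $L^2(M)$, for functions or one-forms, are $(\cdot,\cdot)$ and $\|\cdot\|$. The inner product of $L^2(\p M)$ is $(\cdot,\cdot)_{\p M}$. Throughout,
\[
p=\lceil n/2\rceil+1,\qquad \|\cdot\|_*=\|\cdot\|_{H^p(M)}.
\]
For $N>0$, the admissible magnetic and electric potentials are
\begin{align*}
\mathcal A(N)&=\{A\in C^\infty(M,T^*M): A\text{ is real},\ \|A\|_*\le N\},\\
\mathcal Q(N)&=\{q\in C^\infty(M): q\text{ is real},\ \|q\|_{H^1(M)}\le N\}.
\end{align*}
With $d_Au=du+iuA$, the magnetic Schr\"odinger operator is
\begin{equation}\label{eq:operator}
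\E_{A,q}u=d_A^*d_Au+qu=-\Delta_gu-2i\n{A,du}+(id^*A+\n{A,A}+q)u.
\end{equation}
It is self-adjoint on the domain $H^2(M)\cap H^1_0(M)$.

Every one-form splits uniquely as $A=A^s+d\chi$ with $d^*A^s=0$ and $\chi|_{\p M}=0$. The map $A\mapsto A^s$ to the solenoidal part is linear, and it is bounded in $L^2$ and in $H^p$; see \cite[Theorem 3.3.2]{Sh}.

\subsection{Inverse spectral problem}

For $\ell=1,2$, let $\lambda_{\ell,1}\le\lambda_{\ell,2}\le\cdots$ be the Dirichlet eigenvalues of $\E_\ell=\E_{A_\ell,q_\ell}$. Let $(\varphi_{\ell,k})_{k\ge1}$ be any corresponding orthonormal basis of eigenfunctions, and let $\psi_{\ell,k}=\n{d_{A_\ell}\varphi_{\ell,k},\nu}|_{\p M}$. Given $m>0$, the distance between the boundary spectral data is
\begin{equation}\label{eq:delta}
\delta=\sum_{k\ge1}k^{-2m/n}e_k,\qquad
e_k=|\lambda_{1,k}-\lambda_{2,k}|+\|\psi_{1,k}-\psi_{2,k}\|_{H^{1/2}(\p M)}.
\end{equation}

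\begin{thm}\label{thm:main}
Let $(M,g)$ be a simple manifold of dimension $n\ge2$, and let $m,N>0$. Suppose that $A_1,A_2\in\mathcal A(N)$ and $q_1,q_2\in\mathcal Q(N)$ satisfy $A_1=A_2$ and $q_1=q_2$ on $\p M$. If $n\ge7$, suppose also that
\begin{equation}\label{eq:negative}
\|\max(-q_\ell,0)\|_{L^{n/2}(M)}\le N,\qquad \ell=1,2.
\end{equation}
Then
\begin{equation}\label{eq:main}
\|A_1^s-A_2^s\|+\|q_1-q_2\|\le C\delta^\sigma,\qquad
\sigma=\frac1{64(p+1)^2(p+3m+2)(6m+5)},
\end{equation}
where $C$ depends only on $(M,g)$, $m$, and $N$.
\end{thm}

In \cite{LQSY} the weight satisfies $\frac n2+1<m<n+1$, and the right-hand side is $C(\delta+\delta^\theta)^{\sigma_2}$ for some $\theta,\sigma_2\in(0,1)$. This follows from \eqref{eq:main} with $\sigma_2=\sigma$ and any $\theta$.

Condition \eqref{eq:negative} is absent from the statement in \cite{LQSY}. The proof there, however, uses $q_\ell\ge-N$ (see \cite[Remark 5.1]{LQSY}) and a Weyl bound
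\begin{equation}\label{eq:weyl}
k\le C(1+|\lambda_{\ell,k}|)^{n/2},\qquad k\ge1,
\end{equation}
with a uniform constant. Either of these can replace \eqref{eq:negative} in Theorem \ref{thm:main}. The first implies \eqref{eq:negative} with a larger $N$, and we use \eqref{eq:negative} only to obtain the second. Our next result shows that the extra condition cannot simply be omitted.

\begin{thm}\label{thm:example}
Let $(M,g)$ be a simple manifold of dimension $n\ge7$, and let $m>\frac n2+1$, $N>0$, and $A_1=A_2=0$. There is a sequence of pairs $q_1,q_2\in\mathcal Q(N)$, vanishing near $\p M$, along which $q_2-q_1$ is a fixed nonzero function and $\delta\to0$.
\end{thm}

\subsection{Previous literature}

Uniqueness for the Euclidean Schr\"odinger operator is due to Nachman, Sylvester, and Uhlmann \cite{NSU}. Isozaki \cite{Is} gave another proof, based on a representation formula for the Dirichlet-to-Neumann map at the complex energies $(\tau+i)^2$. For magnetic operators on manifolds, uniqueness was obtained by the Boundary Control method in \cite{KK}. Isozaki's method was adapted to magnetic operators by Kian \cite{Ki}, and to simple manifolds by Bellassoued, Choulli, Dos Santos Ferreira, Kian, and Stefanov \cite{BCDKS}. The representation formula and the geometric optics solutions used below are versions of those in \cite{Is,BCDKS}.

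H\"older stability was first proved by Alessandrini and Sylvester \cite{AS}, through the hyperbolic Dirichlet-to-Neumann map. This route was followed on simple manifolds in \cite{BD}, and with magnetic potentials in \cite{LQSY}. The latter paper also states a stability theorem for the hyperbolic problem, which we neither use nor reprove.

Choulli and Stefanov \cite{CS} avoided the wave equation by combining Isozaki's formula with a Taylor expansion of high order in the spectral parameter. Choulli \cite{Ch} developed this method for potentials in $L^{n/2}$, and Choulli and Takase \cite{CT} extended it to magnetic operators, including anisotropic ones. These two papers allow rougher electric potentials than we do. They assume $n\ge5$ and rely on Lebesgue space resolvent estimates and on higher derivatives of the Dirichlet-to-Neumann map. In the anisotropic case, \cite{CT} requires magnetic potentials in $W^{2,\infty}$.

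The idea of comparing with a second spectral parameter that tends to infinity goes back to \cite{NSU,AS}. Kavian, Kian, and Soccorsi \cite{KKS} used a single difference in place of derivatives, as we do, under a square summability assumption on $\psi_{1,k}-\psi_{2,k}$; see also \cite{BCDKS}. Our main contribution is to make this comparison quantitative for arbitrary polynomial weights, by using Isozaki's formula a second time.

\subsection{Outline for the proof of the main results}

Let $\Pi_\ell(z)$ be the Dirichlet-to-Neumann map of $\E_\ell-z$. The difference $\Pi_\ell(z)-\Pi_\ell(w)$ is a convergent series in the spectral data. We insert a standard boundary layer ansatz into Isozaki's formula, with $w$ large and imaginary. This one computation shows both that $\Pi_1(w)-\Pi_2(w)$ is small and that the series has a small tail. The finitely many remaining terms are compared directly, which bounds $\Pi_1(z)-\Pi_2(z)$ by a power of $\delta$.

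We then insert geometric optics solutions into the same formula and obtain a single integral estimate for both potentials. The magnetic ray transform appears there in an exponent. We recover it with Poincar\'e's inequality, in place of the mollification and continuity argument of \cite{KT,LQSY}.

Section \ref{sec:ray} treats the ray transforms, and Section \ref{sec:GO} constructs the approximate solutions. Theorems \ref{thm:main} and \ref{thm:example} are proved in Sections \ref{sec:main} and \ref{sec:example}. In Sections \ref{sec:ray}--\ref{sec:main}, constants $C,c>0$ depend only on $(M,g)$, $m$, and $N$.

\section{Geodesic Ray Transforms}\label{sec:ray}

Fix a simple manifold $(M_1,g)$ that contains $M$ in its interior. For $y\in\p M_1$, let $S_y$ be the unit sphere in $T_yM_1$, with surface measure $d\omega$. In the polar coordinates $x=\exp_y(r\theta)$, $\theta\in S_y$, we have
\begin{equation}\label{eq:polar}
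dV_g=J\,dr\,d\omega,\qquad |dr|=1,\qquad \n{dr,du}=\p_ru,\qquad \Delta_gr=J^{-1}\p_rJ.
\end{equation}
On compact subsets of the interior of $M_1$, these coordinates, their inverse, and $J^{\pm1}$ are bounded with all derivatives, uniformly in $y$. We regard functions on $S_y$ as functions on $M$ that do not depend on $r$. Since both manifolds are simple, a geodesic of $M_1$ that meets $M$ does so in a single interval $r_-\le r\le r_+$.

For a function $h$ on $M$, set
\[
\I_yh(\theta)=\int_{r_-}^{r_+}h(\exp_y(r\theta))\,dr,
\]
and let $\I_yh(\theta)=0$ if the geodesic misses $M$. In particular, $\I_yh$ vanishes on the outward hemisphere. For a one-form $F$ we write $\I_yF=\I_y\n{F,dr}$. If $h$ is smooth and vanishes on $\p M$, its extension by zero lies in $H^1(M_1)$, and differentiation under the integral sign gives
\begin{equation}\label{eq:H1}
\|\I_yh\|_{H^1(S_y)}\le C\|h\|_{H^1(M)}.
\end{equation}

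The geodesic ray transform $\I F(y,\theta)=\I_yF(\theta)$ of functions or one-forms is defined in the same way on $M_1$. It is bounded from $L^2(M_1)$ to $L^2(|\n{\theta,\nu}|\,d\omega\,dy)$. Put $\mathcal N=\I^*\I$, and let $F^s=F$ when $F$ is a function. We use the following estimates of Stefanov and Uhlmann, valid for $F\in H^1(M_1)$ supported in $M$:
\begin{equation}\label{eq:SU}
\|F^s\|\le C\|\mathcal NF\|_{H^1(M_1)},\qquad \|\mathcal NF\|_{H^2(M_1)}\le C\|F\|_{H^1(M)}.
\end{equation}
The first is \cite[Theorems 3 and 4]{SU}. The second holds because $\mathcal N$ is a pseudodifferential operator of order $-1$, with kernel smooth off the diagonal \cite{SU}.

\begin{lem}\label{lem:ray}
Let $F$ be a smooth function or one-form, and let $h$ be a smooth function. Suppose that both vanish on $\p M$ and have $H^1(M)$ norms at most $C$.
\begin{itemize}
\item[(a)] We have $\|F^s\|\le C\sup_{y\in\p M_1}\|\I_yF\|_{L^2(S_y)}^{1/2}$.
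\item[(b)] If $\left|\int_Mh\Psi J^{-1}\,dV_g\right|\le\eta$ for all smooth $\Psi$ with $\|\Psi\|_{H^p(S_y)}\le1$, then
\[
\|\I_yh\|_{L^2(S_y)}\le C\eta^{1/(p+1)}.
\]
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:SU} and interpolation,
\[
\|F^s\|^2\le C\|\mathcal NF\|_{L^2(M_1)}\|\mathcal NF\|_{H^2(M_1)}\le C\|\I^*\I F\|_{L^2(M_1)}.
\]
As $\I^*$ is bounded, (a) follows. The integral in (b) equals $\int_{S_y}\Psi\,\I_yh\,d\omega$, so $\|\I_yh\|_{H^{-p}(S_y)}\le C\eta$. Interpolating with \eqref{eq:H1} proves (b).
\end{proof}

The next lemma recovers a function from its exponential.

\begin{lem}\label{lem:phase}
Let $f\in H^1(S_y)\cap L^\infty(S_y)$ be real and vanish on a hemisphere. Then, with all norms taken on $S_y$,
\[
\|f\|_{L^2}^2\le C\|f\|_{L^\infty}(1+\|df\|_{L^2})\|e^{if}-1\|_{L^2}.
\]
\end{lem}

\begin{proof}
The function $f-\sin f$ also vanishes on a hemisphere, so Poincar\'e's inequality in $L^1$ gives
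\[
\|f\|_{L^1}\le\|\sin f\|_{L^1}+C\|(1-\cos f)\,df\|_{L^1}.
\]
Both $|\sin f|$ and $1-\cos f$ are at most $|e^{if}-1|$. Now apply the Cauchy--Schwarz inequality and $\|f\|_{L^2}^2\le\|f\|_{L^\infty}\|f\|_{L^1}$.
\end{proof}

\section{Geometric Optics Solutions for the Elliptic Operator}\label{sec:GO}

From now on $A=A_1-A_2$ and $q=q_1-q_2$. The space $H^p(M)$ is a Banach algebra and embeds in $H^2\cap W^{1,4}\cap L^\infty$. Hence \eqref{eq:operator} gives
\begin{equation}\label{eq:Ebound}
\|\E_\ell a\|\le C\|a\|_*.
\end{equation}
For real $\phi\in C^\infty(M)$ and $\kappa\in\C$, conjugation by $e^{i\kappa\phi}$ replaces $A_\ell$ by $A_\ell+\kappa\,d\phi$ in the last expression of \eqref{eq:operator}. Therefore
\begin{equation}\label{eq:conj}
(\E_\ell-\kappa^2)(e^{i\kappa\phi}a)
=e^{i\kappa\phi}\Big[\kappa^2(|d\phi|^2-1)a-i\kappa\big(2\n{d\phi,d_{A_\ell}a}+a\Delta_g\phi\big)+\E_\ell a\Big].
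\end{equation}
We use this identity with two phases.

The first phase is the distance $r$ from a point $y\in\p M_1$. Extend $A_1$ and $A_2$ to smooth real one-forms supported in a fixed compact subset of the interior of $M_1$. We do this with a single linear extension operator that is bounded in both $L^2$ and $H^p$, such as Seeley's \cite{Se}. Define
\[
\beta_\ell(r,\theta)=\int_0^r\n{A_\ell,dr}(t,\theta)\,dt,\qquad \beta=\beta_1-\beta_2.
\]
Differentiation under the integral sign and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:beta}
\|\beta_\ell\|_*\le C,\qquad \|\beta\|\le C\|A\|.
\end{equation}
The algebra property then yields $\|e^{\pm i\beta_\ell}\|_*\le C$.

\begin{lem}\label{lem:GO}
Let $\tau\ge1$, $\kappa=\tau+i$, and $z=\kappa^2$. For smooth $\Psi$ with $\|\Psi\|_{H^p(S_y)}\le1$, set
\[
a_1=\Psi J^{-1/2}e^{-i\beta_1},\qquad a_2=J^{-1/2}e^{-i\beta_2},\qquad
u=e^{i\kappa r}a_1,\qquad v=e^{i\bar\kappa r}a_2.
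\]
Then $\|a_\ell\|_*\le C$, $\|u\|_*+\|v\|_*\le C\tau^p$, and
\[
\|(\E_\ell-z)u\|\,\|(\E_\ell-\bar z)v\|\le C(1+\tau\|A\|),\qquad \ell=1,2.
\]
\end{lem}

\begin{proof}
The first two bounds follow from the algebra property, since $|\Im\kappa|=1$. By \eqref{eq:polar}, the amplitudes solve $2\n{dr,d_{A_\ell}a_\ell}+a_\ell\Delta_gr=0$. Thus \eqref{eq:conj} gives
\[
(\E_1-z)u=e^{i\kappa r}\E_1a_1,\qquad
(\E_1-\bar z)v=e^{i\bar\kappa r}\big(2\bar\kappa\n{A,dr}a_2+\E_1a_2\big).
\]
By \eqref{eq:Ebound}, the norms of these functions are at most $C$ and $C(1+\tau\|A\|)$. For $\ell=2$ the roles of $u$ and $v$ are exchanged.
\end{proof}

The second phase is a fixed function $\rho\in C^\infty(M)$ that is positive in the interior and equals the distance to $\p M$ near $\p M$. Integration in boundary normal coordinates shows that, for $s\ge1$,
\begin{equation}\label{eq:layer}
\|e^{-s\rho}\|\le Cs^{-1/2},\qquad \|e^{-s\rho}\|_{L^4(M)}\le Cs^{-1/4}.
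\end{equation}

\begin{lem}\label{lem:layer}
Let $s\ge1$, $\kappa=(1+i)s$, and $w=\kappa^2=2is^2$. For smooth $u,v$ with $\|u\|_*,\|v\|_*\le1$, the functions $u_s=e^{i\kappa\rho}u$ and $v_s=e^{-i\bar\kappa\rho}v$ satisfy
\[
\|u_s\|\le Cs^{-1/2},\qquad \|(\E_\ell-w)u_s\|+\|(\E_\ell-\bar w)v_s\|\le Cs^{3/4}.
\]
\end{lem}

\begin{proof}
Both exponentials have modulus $e^{-s\rho}$, which gives the first bound. Apply \eqref{eq:conj} to $u_s$. The first term is $O(1)$ in $L^2$, because $|d\rho|^2-1$ vanishes near $\p M$. The third is $O(1)$ by \eqref{eq:Ebound}. The second has norm at most $Cs\|e^{-s\rho}\|_{L^4}\|u\|_{W^{1,4}}\le Cs^{3/4}$. For $v_s$, replace $\kappa$ by $-\bar\kappa$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The left-hand side of \eqref{eq:main} is bounded by $C$, so we may assume that $\delta\le1$. We use $\delta$ only as an upper bound for the sum in \eqref{eq:delta}, so we may also assume that $\delta>0$. Set
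\[
\varepsilon=\delta^{1/(12m+10)},\qquad b=2p+6m+4.
\]

\subsection{Connection between boundary spectral data and elliptic Dirichlet-to-Neumann map}

For $z\in\C$ and smooth $u,v$, Green's formula reads
\begin{equation}\label{eq:green}
B_\ell^z(u,v):=(d_{A_\ell}u,d_{A_\ell}v)+((q_\ell-z)u,v)
=((\E_\ell-z)u,v)+(\n{d_{A_\ell}u,\nu},v)_{\p M}.
\end{equation}
Note that $B_\ell^z(u,v)=\overline{B_\ell^{\bar z}(v,u)}$. We begin by counting eigenvalues.

\begin{lem}\label{lem:weyl}
Under the hypotheses of Theorem \ref{thm:main}, the bound \eqref{eq:weyl} holds.
\end{lem}

\begin{proof}
Let $u\in H^1_0(M)$. Since $A_\ell$ is bounded, $\|d_{A_\ell}u\|^2\ge\frac12\|du\|^2-C\|u\|^2$.

If $n=2$, then $|(q_\ell u,u)|\le C\|u\|_{L^4}^2\le C\|u\|\|du\|$. Hence $B^0_\ell(u,u)\ge\frac14\|du\|^2-C\|u\|^2$, and \eqref{eq:weyl} follows from the min-max principle and Weyl's law for $-\Delta_g$.

If $n\ge3$, the function $V=\max(-q_\ell,0)$ satisfies $\|V\|_{L^{n/2}}\le C$. This is Sobolev's embedding for $n\le6$ and \eqref{eq:negative} for $n\ge7$. Identify $M$ with a subset of $\R^n$ by normal coordinates, and put $t=1+|\lambda_{\ell,k}|$. For nonzero $u$ in the span of $\varphi_{\ell,1},\dots,\varphi_{\ell,k}$ we have
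\[
0>B_\ell^t(u,u)\ge c\int_M|\nabla u|^2\,dx-C\int_M(t+V)|u|^2\,dx.
\]
The Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{RS} states that, for $W\ge0$ and $n\ge3$, the operator $-\Delta-W$ on $\R^n$ has at most $C_n\int W^{n/2}dx$ negative eigenvalues. Hence $k\le C\int_M(t+V)^{n/2}dx\le Ct^{n/2}$.
\end{proof}

For $z\notin\R$, the Dirichlet resolvent $R_\ell(z)$ has norm at most $|\Im z|^{-1}$ on $L^2(M)$. For smooth $u$, the function
\begin{equation}\label{eq:poisson}
P_\ell(z)u=u-R_\ell(z)(\E_\ell-z)u
\end{equation}
is the unique solution of $(\E_\ell-z)U=0$ with $U=u$ on $\p M$. We view the Dirichlet-to-Neumann map as the form
\[
\Pi_\ell(z)[u,v]=(\n{d_{A_\ell}P_\ell(z)u,\nu},v)_{\p M}=B_\ell^z(P_\ell(z)u,v),
\]
which depends only on the boundary values of $u$ and $v$. We write $\Pi=\Pi_1-\Pi_2$. Expanding the definition \eqref{eq:green} gives
\begin{equation}\label{eq:D}
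D(u,v):=B_1^z(u,v)-B_2^z(u,v)
=\int_M\Big(i\n{A,u\,d\bar v-\bar v\,du}+(\n{A_1+A_2,A}+q)u\bar v\Big)dV_g.
\end{equation}
The next lemma collects three known consequences of Green's formula. The first is the form of Isozaki's formula that we need.

\begin{lem}\label{lem:identities}
For $z,w\notin\R$ and $u,v\in C^\infty(M)$,
\begin{gather}
|\Pi(z)[u,v]-D(u,v)|\le\frac1{|\Im z|}\sum_{\ell=1}^2\|(\E_\ell-z)u\|\,\|(\E_\ell-\bar z)v\|,\label{eq:isozaki}\\
(P_\ell(z)u,\varphi_{\ell,k})=\frac{(u,\psi_{\ell,k})_{\p M}}{z-\lambda_{\ell,k}},\label{eq:coeff}\\
\Pi_\ell(z)[u,v]-\Pi_\ell(w)[u,v]=(w-z)(P_\ell(z)u,P_\ell(\bar w)v).\label{eq:difference}
\end{gather}
\end{lem}

\begin{proof}
If $W$ vanishes on $\p M$, then \eqref{eq:green} gives
\begin{equation}\label{eq:zero}
B_\ell^z(W,v)=(W,(\E_\ell-\bar z)v).
\end{equation}
Taking $W=R_\ell(z)(\E_\ell-z)u$, we obtain
\[
\Pi_\ell(z)[u,v]=B_\ell^z(u,v)-(R_\ell(z)(\E_\ell-z)u,(\E_\ell-\bar z)v),
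\]
and \eqref{eq:isozaki} follows. Next let $U=P_\ell(z)u$. Applying \eqref{eq:green} in both orders gives
\[
0=B_\ell^z(U,\varphi_{\ell,k})=(\lambda_{\ell,k}-z)(U,\varphi_{\ell,k})+(u,\psi_{\ell,k})_{\p M},
\]
which is \eqref{eq:coeff}. Finally, let $V=P_\ell(\bar w)v$. Then $\Pi_\ell(z)[u,v]=B_\ell^z(U,V)$. Since $P_\ell(w)u-U$ vanishes on $\p M$, \eqref{eq:zero} also gives $\Pi_\ell(w)[u,v]=B_\ell^w(P_\ell(w)u,V)=B_\ell^w(U,V)$. Subtraction proves \eqref{eq:difference}.
\end{proof}

We now insert the boundary layers into these formulas.

\begin{lem}\label{lem:large}
If $s\ge1$ and $u,v$ are smooth with $\|u\|_*,\|v\|_*\le1$, then
\[
|\Pi(2is^2)[u,v]|\le Cs^{-1/2},\qquad
\sum_{k\ge1}\frac{|(u,\psi_{\ell,k})_{\p M}|^2}{|2is^2-\lambda_{\ell,k}|^2}\le Cs^{-1}.
\]
\end{lem}

\begin{proof}
We may replace $u,v$ by the functions $u_s,v_s$ of Lemma \ref{lem:layer}, which have the same boundary values. Both $u_s$ and $\bar v_s$ carry the factor $e^{i\kappa\rho}$. Its derivative therefore cancels in
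\[
u_s\,d\bar v_s-\bar v_s\,du_s=e^{2i\kappa\rho}(u\,d\bar v-\bar v\,du).
\]
Thus the integrand of $D(u_s,v_s)$ is $e^{2i\kappa\rho}$ times a function of $L^2$ norm at most $C$. By \eqref{eq:layer}, $|D(u_s,v_s)|\le Cs^{-1/2}$. The right-hand side of \eqref{eq:isozaki} is at most $Cs^{-2}s^{3/2}$, so the first bound follows.

By \eqref{eq:poisson} and Lemma \ref{lem:layer}, $\|P_\ell(2is^2)u_s\|\le Cs^{-1/2}+Cs^{-2}s^{3/4}$. The second bound now follows from \eqref{eq:coeff} and Parseval's identity.
\end{proof}

\begin{prop}\label{prop:DN}
If $|\Im z|\ge1$ and $u,v\in C^\infty(M)$, then
\[
|\Pi(z)[u,v]|\le C|z|^{3m+2}\varepsilon\,\|u\|_*\|v\|_*.
\]
\end{prop}

\begin{proof}
Assume that $\|u\|_*=\|v\|_*=1$. Let $s\ge|z|^{1/2}$ and $w=2is^2$, and put
\[
f_{\ell,k}=\frac{(u,\psi_{\ell,k})_{\p M}}{z-\lambda_{\ell,k}},\qquad
h_{\ell,k}=\frac{(v,\psi_{\ell,k})_{\p M}}{\bar w-\lambda_{\ell,k}}.
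\]
By \eqref{eq:coeff}, \eqref{eq:difference}, and Lemma \ref{lem:large},
\begin{equation}\label{eq:series}
|\Pi(z)[u,v]|\le Cs^{-1/2}+3s^2\sum_{k\ge1}\big|f_{1,k}\bar h_{1,k}-f_{2,k}\bar h_{2,k}\big|.
\end{equation}
Let $t=2s^3$. By \eqref{eq:weyl}, there is $K\le Cs^{3n}$ such that $|\lambda_{\ell,k}|\ge t^2$ for all $k>K$ and $\ell=1,2$.

For $k>K$, both $|z-\lambda_{\ell,k}|$ and $|\bar w-\lambda_{\ell,k}|$ are at least $\frac34|\lambda_{\ell,k}|\ge\frac14|2it^2-\lambda_{\ell,k}|$. Lemma \ref{lem:large}, with $t$ in place of $s$, gives
\[
\sum_{k>K}\big(|f_{\ell,k}|^2+|h_{\ell,k}|^2\big)\le Cs^{-3}.
\]
These terms therefore contribute at most $Cs^{-1}$ to \eqref{eq:series}.

For $k\le K$, we have $|f_{\ell,k}|\le\|P_\ell(z)u\|\le Cs^2$ by \eqref{eq:poisson} and \eqref{eq:Ebound}, and $|h_{\ell,k}|\le C$ by Lemma \ref{lem:large}. The identity
\[
(z-\lambda_{1,k})(f_{1,k}-f_{2,k})=(u,\psi_{1,k}-\psi_{2,k})_{\p M}+(\lambda_{1,k}-\lambda_{2,k})f_{2,k}
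\]
shows that $|f_{1,k}-f_{2,k}|\le Cs^2e_k$. In the same way, $|h_{1,k}-h_{2,k}|\le Ce_k$. Since $\sum_{k\le K}e_k\le K^{2m/n}\delta\le Cs^{6m}\delta$, these terms contribute at most $Cs^{6m+4}\delta$.

We have shown that $|\Pi(z)[u,v]|\le C(s^{-1/2}+s^{6m+4}\delta)$. The choice $s=|z|^{1/2}\delta^{-1/(6m+5)}$ completes the proof.
\end{proof}

\subsection{Stability estimate for the solenoidal part of the magnetic potential}

The following estimate serves for both potentials. Like Section \ref{sec:GO} and Proposition \ref{prop:DN}, it does not use the agreement of the potentials on $\p M$.

\begin{lem}\label{lem:integral}
For $y\in\p M_1$, $\tau\ge1$, and smooth $\Psi$ with $\|\Psi\|_{H^p(S_y)}\le1$,
\begin{equation}\label{eq:integral}
\left|\int_M\big(2(\tau+i)\n{A,dr}+q\big)e^{-i\beta}\Psi J^{-1}\,dV_g\right|
\le C\big(\|A\|+\tau^{-1}+\tau^b\varepsilon\big).
\end{equation}
\end{lem}

\begin{proof}
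Take $\kappa,z,u,v$ from Lemma \ref{lem:GO}. Then
\[
u\bar v=a_1\bar a_2=e^{-i\beta}\Psi J^{-1},\qquad
u\,d\bar v-\bar v\,du=-2i\kappa\,a_1\bar a_2\,dr+a_1\,d\bar a_2-\bar a_2\,da_1.
\]
By \eqref{eq:D}, the integral in \eqref{eq:integral} differs from $D(u,v)$ by at most $C\|A\|$. Since $\Im z=2\tau$, \eqref{eq:isozaki} and Lemma \ref{lem:GO} show that $D(u,v)$ differs from $\Pi(z)[u,v]$ by at most $C(\tau^{-1}+\|A\|)$. Finally, $|\Pi(z)[u,v]|\le C\tau^{6m+4}\tau^{2p}\varepsilon$ by Proposition \ref{prop:DN}.
\end{proof}

Divide \eqref{eq:integral} by $2|\tau+i|$, use $\|A\|+\|q\|\le C$, and take $\tau=\varepsilon^{-1/b}$. For $h=\n{A,dr}e^{-i\beta}$ this gives
\[
\left|\int_Mh\Psi J^{-1}\,dV_g\right|\le C\varepsilon^{1/b}.
\]
The function $h$ vanishes on $\p M$ and is bounded in $H^1(M)$. Moreover, $h=i\p_re^{-i\beta}$ and $\I_yA=\beta|_{r=r_+}-\beta|_{r=r_-}$, so $|\I_yh|=|e^{i\I_yA}-1|$. Lemma \ref{lem:ray}(b) therefore yields
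\[
\|e^{i\I_yA}-1\|_{L^2(S_y)}\le C\varepsilon^{\frac1{b(p+1)}}.
\]
The real function $\I_yA$ is bounded in $L^\infty(S_y)$, and in $H^1(S_y)$ by \eqref{eq:H1}. Applying Lemma \ref{lem:phase} and then Lemma \ref{lem:ray}(a), we conclude that
\begin{equation}\label{eq:As}
\|A_1^s-A_2^s\|\le C\varepsilon_1,\qquad \varepsilon_1=\varepsilon^{\frac1{4b(p+1)}}.
\end{equation}

\subsection{Stability estimate for the electric potential}

Write $A_1-A_2=A^s+d\chi$ with $\chi|_{\p M}=0$, and replace $A_1$ by $A_1-d\chi=A_2+A^s$. This one-form is still bounded in $H^p$. The eigenfunctions become $e^{i\chi}\varphi_{1,k}$, with the same eigenvalues and the same Neumann traces. Hence $\delta$ and \eqref{eq:weyl} are unchanged, and Lemma \ref{lem:integral} applies to the new pair. For this pair $A=A^s$, so \eqref{eq:As} and \eqref{eq:beta} give
\[
\|A\|\le C\varepsilon_1,\qquad \|e^{-i\beta}-1\|\le\|\beta\|\le C\varepsilon_1.
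\]
As $\Psi J^{-1}$ is bounded and $\|q\|\le C$, it follows from \eqref{eq:integral} that
\[
\left|\int_Mq\Psi J^{-1}\,dV_g\right|\le C(\tau\varepsilon_1+\tau^{-1}+\tau^b\varepsilon).
\]
For $\tau=\varepsilon_1^{-1/2}$ the right-hand side is at most $C\varepsilon_1^{1/2}$. Since $q$ vanishes on $\p M$, parts (b) and (a) of Lemma \ref{lem:ray} give
\[
\|q_1-q_2\|\le C\varepsilon_1^{\frac1{4(p+1)}}=C\delta^\sigma.
\]
Together with \eqref{eq:As}, this proves Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

We add the same deep, narrow well to both potentials. Its bound states are almost invisible from the boundary, and they push all other eigenvalues to indices of small weight.

Fix a closed coordinate ball $\mathcal B$ in the interior of $M$, centered at $x=0$. Choose a nonzero smooth $V\ge0$, supported away from $\mathcal B\cup\p M$, with $\|V\|_{H^1(M)}\le N/2$. Let $0\le\zeta\in C_0^\infty(\R^n)$ equal $1$ near $0$. For large $j$, set
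\[
q_1(x)=-j^{9/4}\zeta(jx),\qquad q_2=q_1+V.
\]
Then $q_1$ is supported in $\mathcal B$ and $\|q_1\|_{H^1(M)}^2\le Cj^{13/2-n}\to0$, so $q_1,q_2\in\mathcal Q(N)$. In this section constants are independent of $j$.

The min-max principle gives
\[
0\le\lambda_{2,k}-\lambda_{1,k}\le C,\qquad \lambda_{\ell,k}\le Ck^{2/n}.
\]
Testing with $k$ independent functions $f(jx)$, where $f$ is supported in $\{\zeta=1\}$, also gives $\lambda_{\ell,k}\le C_kj^2-j^{9/4}$. Thus $\lambda_{\ell,k}\to-\infty$ for each fixed $k$.

Write $(\lambda,\varphi,\psi)=(\lambda_{\ell,k},\varphi_{\ell,k},\psi_{\ell,k})$, and let $\eta\in C^\infty(M)$ be a real cutoff that vanishes near $\mathcal B$. Testing the eigenvalue equation with $\eta^2\varphi$ gives
\[
\|d(\eta\varphi)\|^2+((q_\ell-\lambda)\eta\varphi,\eta\varphi)=\|\varphi\,d\eta\|^2,
\]
and $0\le q_\ell\le C$ on $\supp\eta$. Hence $\|\eta\varphi\|_{H^1}\le C(1+|\lambda|)^{1/2}$. Let $\tilde\eta$ be another such cutoff, equal to $1$ on $\supp\eta$. If $\lambda\le-1$, the identity bounds both $\|\eta\varphi\|_{H^1}$ and $|\lambda|^{1/2}\|\eta\varphi\|$ by $C\|\tilde\eta\varphi\|$. Iterating with five nested cutoffs, we get
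\begin{equation}\label{eq:decay}
\|\eta\varphi\|_{H^1}\le C|\lambda|^{-2},\qquad \lambda\le-1.
\end{equation}

Now take $\eta=1$ near $\p M\cup\supp V$. The trace theorem and elliptic regularity give
\[
\|\psi\|_{H^{1/2}(\p M)}\le C\|\Delta_g(\eta\varphi)\|\le C(1+|\lambda|)\|\tilde\eta\varphi\|+C\|\tilde\eta\varphi\|_{H^1}.
\]
This is at most $C|\lambda|^{-1}$ if $\lambda\le-1$, and at most $C(1+|\lambda|)\le Ck^{2/n}$ otherwise. Furthermore, the min-max principle on the span of $\varphi_{1,1},\dots,\varphi_{1,k}$ and \eqref{eq:decay} show that, for fixed $k$,
\[
0\le\lambda_{2,k}-\lambda_{1,k}\le C\sum_{k'\le k}\|\eta\varphi_{1,k'}\|^2\longrightarrow0\qquad\text{as }j\to\infty.
\]
Thus $e_k\le Ck^{2/n}$ uniformly in $j$, and $e_k\to0$ for each $k$. Since $m>\frac n2+1$, the series $\sum k^{-2(m-1)/n}$ converges, and $\delta\to0$ by dominated convergence.\qed

\end{document}
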